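# Power weights are extremal: the exact exponent in local weighted estimates for Riesz potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberico–Cianchi–Sbordone and Claros proved local $L^p(w)\to L^q(w)$ estimates for the Riesz potential, with $q$ depending on a Muckenhoupt constant of $w$. We find the best possible $q$ in every dimension and for every value of that constant. It is the exponent of the power weight with the same constant. The estimate holds at this exponent, in the optimal Lorentz space, with the sharp dependence on the weight. We also prove a two-weight "weak implies strong" principle for derivatives of any order $m<n$, which removes the $A_\infty$ factor from Claros's higher-order Poincaré–Sobolev inequality. Finally, we answer his endpoint question in the negative.

## 1. Introduction

Write $\langle f\rangle_E$ for the mean of $f$ on $E$, $M$ for the uncentred maximal operator over balls, and $I_\alpha f=|\cdot|^{\alpha-n}*f$. As in [C], the weight constants are suprema over Euclidean balls:
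$$[w]_{A_r}=\sup_B\langle w\rangle_B\langle w^{1-r'}\rangle_B^{r-1},\qquad [w]_{A_1}=\Big\|\frac{Mw}{w}\Big\|_\infty,\qquad [\sigma]_{A_\infty}=\sup_B\frac1{\sigma(B)}\int_BM(\sigma\chi_B).$$
For a ball $B$ of radius $R$ put $d\mu_B=\chi_Bw\,dx/w(B)$. Lorentz norms are $\|g\|_{L^{q,t}(\mu)}=\|s^{1/q}g^*(s)\|_{L^t(ds/s)}$, so that $L^{q,q}=L^q$.

The Sobolev inequalities used for degenerate elliptic equations [FKS] follow from the estimate
$$\|I_\alpha(f\chi_B)\|_{L^q(\mu_B)}\le C_wR^\alpha\|f\|_{L^p(\mu_B)},\qquad \frac1q=\frac1p-\frac\alpha d. \tag{1}$$
Let $1<r\le p$ and $w\in A_r$. Throughout, we write
$$\sigma=w^{1-r'},\qquad K=[w]_{A_r},\qquad A=[\sigma]_{A_\infty},\qquad d=d(\theta)=n\big(r-(r-1)\theta\big).$$
A larger $\theta$ gives a larger $q$. The problem is to find the largest admissible $\theta$.

### Previous results

* Alberico, Cianchi and Sbordone [ACS] proved (1) for $r=p<n/\alpha$, with $\theta$ a small unspecified multiple of $K^{-1/(p-1)}$.
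* Claros [C, Theorem 2.1] proved (1) for $p<n/\alpha$ with
$$\theta=\frac1{2^{n+1}A},\qquad C_w=\frac{c_n}{\alpha}\,\frac{np}{n-\alpha p}\,K^{1/p}(p'A)^{1/q}.$$
His weak-type version [C, Theorem 2.3] has no factor $(p'A)^{1/q}$.
* Claros and Rela [CR, Corollary 2.4 and §5], working with cubes, reached $\theta=1/(1+2^{n+1}(A-1))$ at the price of a larger constant. This is the best earlier exponent in terms of $A$ that I know of.
* Lorist and Wagenaar [LW] and Claros, Pérez and Zheng [CPZ] proved one-weight Poincaré–Sobolev inequalities with $d=nr$. This is optimal for the class $A_r$ as a whole [CPZ].

These gains over $d=nr$ come from the open property $A_r\Rightarrow A_{r-\varepsilon}$. We do not obtain our exponent that way.

### New results

For $0<\theta\le1$ consider the power weight $w_\theta=|x|^{d(\theta)-n}$ and its dual weight $\sigma_\theta=|x|^{-n(1-\theta)}$. Put
$$\Phi(\theta)=[\sigma_\theta]_{A_\infty},\qquad \Psi(\theta)=[w_\theta]_{A_r}.$$
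Both are decreasing bijections from $(0,1]$ onto $[1,\infty)$. Lemma 5 proves this and gives a formula for $\Phi$.

**Theorem 1.** Let $n\ge1$, $0<\alpha<n$, $1<r\le p<\infty$ and $0<\theta\le1$. Let $d=d(\theta)>\alpha p$ and $1/q=1/p-\alpha/d$. Suppose that $w\in A_r$ satisfies at least one of
$$\text{(H1)}\quad A\le\Phi(\theta),\qquad\qquad\text{(H2)}\quad K\le\Psi(\theta).$$

(a) For every ball $B$ of radius $R$ and every $p\le t\le\infty$,
$$\|I_\alpha(f\chi_B)\|_{L^{q,t}(\mu_B)}\le C\frac{q}{\alpha p}\,K^{1/p}\,\Gamma^{1/t}R^\alpha\|f\|_{L^p(\mu_B)},\qquad \Gamma=\min\Big\{p'A,\frac p{p-r}\Big\}. \tag{2}$$
Here $C=C(n)$ under (H1) and $C=C(n,r)$ under (H2).

(b) For $w=w_\theta$, which satisfies (H1) and (H2) with equality, the target cannot be replaced by $L^{\tilde q,\infty}$ with $\tilde q>q$, or by $L^{q,t}$ with $t<p$.

(c) If $r=p$, then for each $t\in[p,\infty]$ the factor $K^{1/p}A^{1/t}$ is attained, up to constants, by $w_\theta$ as $\theta\to0$.

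For $w\in A_1$, (2) holds with $K=[w]_{A_1}$, $d=n$, $\Gamma=p'$ and $C=C(n)$. In that case $p=1$ is allowed if $t=\infty$.

Thus $\theta=\Phi^{-1}(A)$ is the exact answer in terms of $A$, and $\theta=\Psi^{-1}(K)$ is the exact answer in terms of $K$. By Lemma 5,
$$\frac1A\le\Phi^{-1}(A)\le\frac{2^n}A,\qquad \Phi^{-1}(A)\sim\frac{2^n}{A}\quad(A\to\infty).$$
So the constant $2^{n+1}$ in the exponents of [C] and [CR] can always be replaced by $1$. This also holds with cubes (Remark 8). For large $A$, the exact $\theta$ is asymptotically $2^{2n+1}$ times that of [C]. The cases $t=q$ and $t=\infty$ of (2) imply Theorems 2.1 and 2.3 of [C], constants included.

Our second result concerns derivatives of order $m$. Let $P_B^{m-1}$ be the orthogonal projection of $L^2(B)$ onto the polynomials of degree less than $m$. For $m=1$, truncation turns weak-type Sobolev inequalities into strong ones. Truncation fails for $m\ge2$. For this reason the strong inequality in [C, Theorem 2.11] excludes $p=1$ and, when $r>1$, carries the extra factor $A^{1/q}$.

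**Theorem 2.** Let $1\le m<n$ be an integer and $1\le p<q<\infty$. Let $\mu$ be a finite absolutely continuous measure on a ball $B$, and let $v>0$ be any weight on $B$. Suppose that $\|I_m(f\chi_B)\|_{L^{q,\infty}(\mu)}\le N\|f\|_{L^p(B,v)}$ for all $f\ge0$. Then for all $u\in C^\infty(\overline B)$,
$$\|u-P_B^{m-1}u\|_{L^{q,p}(\mu)}\le C(n,m)\,qq'N\,\|\nabla^mu\|_{L^p(B,v)}.$$

**Corollary 3.** Assume the hypotheses of Theorem 1 with $\alpha=m$, or assume $r=1\le p<n/m$, $w\in A_1$ and $d=n$. Then for all $u\in C^\infty(\overline B)$,
$$\|u-P_B^{m-1}u\|_{L^{q,p}(\mu_B)}\le Cq^2\,[w]_{A_r}^{1/p}R^m\|\nabla^mu\|_{L^p(\mu_B)}.$$
Here $C$ depends only on $n,m$, and also on $r$ under (H2). The exponent $q$, the Lorentz index $p$ and the power $1/p$ are all optimal.

Finally, let $\ell_w=\inf\{s:w\in A_s\}$ and $1/p_w^*=1/p-1/(n\ell_w)$. Claros [C, §2.4] asks whether the first-order Poincaré–Sobolev inequality holds at $q=p_w^*$ for $w\in A_p\setminus A_1$.

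**Proposition 4.** Let $n\ge2$, $0<a<n(p-1)$ and $p<n+a$. The weight $w=|x|^a/\log(e+1/|x|)$ lies in $A_p\setminus A_1$, and its $(p_w^*,p)$ Poincaré–Sobolev inequality fails.

### Method and credit

It is classical that the Sobolev exponent of a given $A_p$ weight is governed by its growth on balls [CW, SW]. In one dimension, power functions are known to be extremal for reverse Hölder inequalities [V].

The main new step is Proposition 6, which finds the exact worst-case growth in $\mathbb R^n$. We linearise the weight condition at the power weight, average over rotations, and obtain a monotonicity formula. Section 4 then uses a rearrangement form of Hedberg's argument [H].

Theorem 2 rests on a higher-order version of an inequality of Meyers–Ziemer type [MZ, FPW, MPW, BMOPR], and on a testing argument in the spirit of Sawyer [S]. For $v=1$ it is closely related to the classical capacitary strong-type inequality [AH, Chapter 7]. Here $v$ is arbitrary and the constant does not depend on it.

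## 2. Power weights

For $0<\rho\le1$ let $D_\rho=B((1-\rho)e_1,\rho)$. This ball lies in $B(0,1)$ and has $e_1$ on its boundary.

**Lemma 5.**

1. $\Phi(\theta)=[\sigma_\theta]_{A_1}=\max_{1/2\le\rho\le1}\langle\sigma_\theta\rangle_{D_\rho}$.
2. $1\le\theta\Phi(\theta)\le2^n$, and $\theta\Phi(\theta)\to2^n$ as $\theta\to0$.
3. $r^{-1}\theta^{1-r}\le\Psi(\theta)\le(2^n/\theta)^{r-1}$.
4. $\Phi$ and $\Psi$ are continuous, strictly decreasing bijections from $(0,1]$ onto $[1,\infty)$.

*Proof.* (1) Call the maximum $F$. Since $\sigma_\theta$ is radially decreasing, its mean over a ball of fixed radius decreases as the centre moves away from $0$. So a ball of radius $\rho$ containing $e_1$ has mean at most $\langle\sigma_\theta\rangle_{D_{\min(\rho,1)}}$.

If $\rho<1/2$ and $|z|\le1$, then $|(1-\rho)e_1+\rho z|\ge|\rho e_1+(1-\rho)z|$. Hence $\langle\sigma_\theta\rangle_{D_\rho}\le\langle\sigma_\theta\rangle_{D_{1-\rho}}$. By homogeneity and rotation invariance, $M\sigma_\theta\le F\sigma_\theta$. Therefore $\Phi(\theta)\le[\sigma_\theta]_{A_1}\le F$.

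Conversely, for $0\ne x\in B=B(0,1)$, the ball $B((1-\rho)x,\rho|x|)$ lies in $B$ and has $x$ in its closure. Thus $M(\sigma_\theta\chi_B)\ge F\sigma_\theta$ on $B$, and $\Phi(\theta)\ge F$.

(2) We have $\langle\sigma_\theta\rangle_{D_1}=1/\theta$. For $\rho\ge1/2$, the inclusions $B(0,2\rho-1)\subset D_\rho\subset D_1$ give
$$\rho^{-n}(2\rho-1)^{n\theta}\le\theta\langle\sigma_\theta\rangle_{D_\rho}\le\rho^{-n}.$$
This proves the bounds. For the limit, let $\theta\to0$ and then $\rho\downarrow1/2$.

(3) The lower bound comes from the ball $D_1$. The upper bound follows from $\Psi(\theta)\le[\sigma_\theta]_{A_1}^{r-1}$.

(4) By (1) and Hölder's inequality, $\log\Phi$ and $\log\Psi$ are suprema of convex functions of $\theta$. They are finite and nonnegative, vanish only at $\theta=1$, and tend to $\infty$ as $\theta\to0$. The claim follows. ∎

## 3. The exact decay of the dual weight

**Proposition 6.** Under (H1) or (H2), for all $x_0$ and $0<R_1<R_2$,
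$$\sigma(B(x_0,R_1))\le C\,(R_1/R_2)^{n\theta}\,\sigma(B(x_0,R_2)).$$
Here $C=C(n)$ under (H1) and $C=C(n,r)$ under (H2). In particular, $C$ does not depend on $\theta$.

We may take $x_0=0$. Put
$$\beta=n\theta,\quad b=n-\beta,\quad a=(r-1)b,\quad S(R)=\sigma(B(0,R)),\quad G(R)=R^{-\beta}S(R).$$
Thus $\sigma_\theta=|x|^{-b}$, $w_\theta=|x|^a$ and $d=n+a$. We must show that $G(R_1)\le CG(R_2)$.

Let $dU$ be the Haar probability measure on $O(n)$. For $y\neq0$,
$$\int_{|x|<R}\int_{O(n)}\sigma(|x|Uy)\,dU\,dx=|y|^{-n}S(R|y|)=R^\beta|y|^{-b}G(R|y|). \tag{3}$$
For $0<|x|<R$, the ball $|x|UD_\rho$ lies in $B(0,R)$ and has $|x|Ue_1$ in its closure. Hence
$$M(\sigma\chi_{B(0,R)})(|x|Ue_1)\ge\frac1{|D_\rho|}\int_{D_\rho}\sigma(|x|Uy)\,dy.$$
Integrating in $U$ and $x$ and using (3) gives
$$\frac1{|D_\rho|}\int_{D_\rho}G(R|y|)\,|y|^{-b}\,dy\le A\,G(R). \tag{4}$$
The case $\rho=1$ is the first inequality below. Applying it twice gives the second:
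$$\int_0^1S(Rs)\frac{ds}s\le\frac AnS(R),\qquad\int_0^1S(Rs)\log\frac1s\,\frac{ds}s\le\frac{A^2}{n^2}S(R). \tag{5}$$

**Lemma 7 (monotonicity formula).** Let $X,Y$ be random variables with values in $(0,1]$. Put
$$k(s)=\mathbb P(X<s)-\mathbb P(Y<s),\qquad\kappa=\int_0^1k(s)\frac{ds}s.$$
Suppose that for some $C_0\ge1$, all $0<s\le1$ and all $R>0$:

* (i) $A\theta\le C_0$ and $\mathbb P(X<s)\le C_0s^\beta$;
* (ii) $\mathbb E\,G(RX)\le\mathbb E\,G(RY)$;
* (iii) $\kappa>0$ and $0\le k(s)\le C_0\kappa\beta s^\beta(1+\beta\log\frac1s)$.

Then $H(R)=\kappa^{-1}\int_0^1G(Rs)k(s)\,ds/s$ is nondecreasing, and $G(R_1)\le C(C_0)G(R_2)$ for $R_1<R_2$.

*Proof.* For $Z=X$ or $Z=Y$, Fubini's theorem gives
$$\int_{R_1}^{R_2}\mathbb E\,G(RZ)\frac{dR}R=\int_0^{R_2}G(z)\big[\mathbb P(Z<z/R_1)-\mathbb P(Z<z/R_2)\big]\frac{dz}z.$$
Each term is finite by (i), (5) and $k\ge0$. Subtract the identity for $X$ from that for $Y$, noting that $k(s)=0$ for $s>1$. By (ii), we get $\kappa(H(R_2)-H(R_1))\ge0$.

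By (iii), (5) and (i),
$$H(R)\le C_0(A\theta+A^2\theta^2)G(R)\le2C_0^3G(R).$$

For a lower bound, choose $T=T(C_0)>0$ with $C_0\int_T^\infty e^{-z}(1+z)\,dz\le1/2$. Put $s_0=e^{-T/\beta}$. By (iii), $\int_{s_0}^1k(s)\,ds/s\ge\kappa/2$. Since $S$ is increasing, $G(R_1s/s_0)\ge e^{-T}G(R_1)$ for $s_0\le s\le1$. Hence $H(R_1/s_0)\ge\frac12e^{-T}G(R_1)$.

If $R_2\ge R_1/s_0$, these bounds and the monotonicity of $H$ give $G(R_1)\le4e^TC_0^3G(R_2)$. Otherwise $G(R_1)\le e^TG(R_2)$, because $S$ is increasing. ∎

### Proof of Proposition 6 under (H1)

Let $D=D_\rho$, with $\rho\ge1/2$, attain the maximum in Lemma 5(1). Let $Y=1$. Let $X=|y|$, where $y$ has probability density $|y|^{-b}\chi_D/(|D|\Phi(\theta))$.

Then (4) and (H1) give (ii). Also $A\theta\le\theta\Phi(\theta)\le2^n$. Since $D$ is convex and $0\in\overline D$, we have $sD\subset D\cap B(0,s)$ for $0<s\le1$. Therefore
$$s^\beta\le k(s)=\mathbb P(X<s)\le\frac{s^\beta}{\rho^n\theta\Phi(\theta)}\le2^ns^\beta.$$
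In particular $\kappa\beta\ge1$. So (i) and (iii) hold with $C_0=2^n$, and Lemma 7 applies. ∎

### Proof of Proposition 6 under (H2)

If $\theta=1$, then $w$ is constant, so assume $\theta<1$. Constants in this proof depend only on $n$ and $r$.

*Step 1: $A\theta\le C$.* We recall the standard bound $A\le CK^{r'-1}$. Let $B'$ be a ball centred in $B$ with radius at most twice that of $B$. Then $|B'\cap B|\ge c|B'|$, so by Jensen's inequality
$$\langle\sigma\rangle_{B'}\le K^{r'-1}\langle w\rangle_{B'}^{1-r'}\le CK^{r'-1}\langle\sigma^{1/2}\rangle_{B'\cap B}^2.$$
Thus $M(\sigma\chi_B)\le CK^{r'-1}M(\sigma^{1/2}\chi_B)^2$ on $B$. The $L^2$ bound for $M$, (H2) and Lemma 5(3) give $A\le CK^{r'-1}\le C/\theta$.

*Step 2: the extremal ball.* Every ball is the image of some $D_\rho$ under a dilation and an orthogonal map. The $A_r$ quotient of $w_\theta$ on $D_\rho$ is continuous in $\rho$ and tends to $1$ as $\rho\to0$. So for some $D=D_\rho$,
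$$\Psi(\theta)=\langle|y|^a\rangle_D\,\langle|y|^{-b}\rangle_D^{r-1}. \tag{6}$$

We claim that $\rho\ge c$. Suppose $\rho<1/2$. On $D$, the function $Z=\log|y|$ ranges over an interval of length $\Delta=-\log(1-2\rho)$. Hoeffding's inequality $\log\langle e^{zZ}\rangle_D\le z\langle Z\rangle_D+z^2\Delta^2/8$, used with $z=a$ and $z=-b$, gives
$$\log\Psi(\theta)\le rab\,\Delta^2/8.$$
On the other hand, testing on $D_1$ gives
$$\log\Psi(\theta)\ge-\log(1+a/n)-(r-1)\log(1-b/n)\ge ab/(2n^2).$$
Hence $\Delta^2\ge4/(rn^2)$, which proves the claim.

Since $|y|\le1$ on $D$, (6) and Lemma 5(3) now give
$$\int_D|y|^{-b}\,dy\ge c/\beta. \tag{7}$$

Let $X=|y|$ and $Y=|z|$, where $y,z\in D$ are independent with densities proportional to $|y|^{-b}$ and $|z|^a$. By (7), the law of $X$ is at most $C_1\beta s^\beta\,ds/s$ on $(0,1]$. Together with Step 1, this gives (i).

*Step 3: condition (ii).* Fix $x\ne0$ and $U\in O(n)$. Let $\tilde w(y)=w(|x|Uy)$ and $\tilde\sigma=\tilde w^{1-r'}$. Since $ar'=a+b$, Hölder's inequality and (H2) give
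$$\langle|y|^a\rangle_D^{r'}\langle\tilde\sigma\rangle_D\le\langle|y|^{a+b}\tilde\sigma\rangle_D\langle\tilde w\rangle_D^{r'-1}\langle\tilde\sigma\rangle_D\le\Psi(\theta)^{r'-1}\langle|y|^{a+b}\tilde\sigma\rangle_D.$$
By (6), this says
$$\frac{\int_D\tilde\sigma}{\int_D|y|^{-b}}\le\frac{\int_D|y|^{a+b}\tilde\sigma}{\int_D|y|^a}.$$
Both sides are linear in $\tilde\sigma$. Integrating over $U$ and $|x|<R$ and using (3) gives (ii).

*Step 4: condition (iii).* We have $k(s)=\mathbb P(X<s\le Y)-\mathbb P(Y<s\le X)$. Exchange $y$ and $z$ in the second term. Since $a+b=rb$, we obtain
$$k(s)=\mathbb E\big[\mathbf 1_{X<s\le Y}\big(1-(X/Y)^{rb}\big)\big]\ge0. \tag{8}$$
Now $1-(X/Y)^{rb}\le\min\{1,rb\log(1/X)\}$, and $\max\{b,\beta\}\ge n/2$. Therefore
$$k(s)\le C_1s^\beta\min\Big\{1,\frac{rb}\beta\Big(1+\beta\log\frac1s\Big)\Big\}\le Cb\,s^\beta\Big(1+\beta\log\frac1s\Big).$$

It remains to show that $b\le C\kappa\beta$. Since $k\ge0$ and $X,Y$ are independent with continuous laws, $\mathbb P(X<Y)\ge1/2$. The density of $\log X$ is at most $C_1\beta$. So, with $\delta=1/(4C_1\beta)$, we have $\mathbb P(\log(Y/X)>\delta)\ge1/4$. Integrating (8) against $ds/s$ gives
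$$\kappa\ge\frac\delta4\big(1-e^{-rb\delta}\big)\ge\frac{cb}\beta,$$
where we used $b,\beta\le n$. This proves (iii), and Lemma 7 applies. ∎

## 4. Proof of Theorem 1(a)

By translation, dilation and normalisation, assume that $B=B(0,1)$ and $w(B)=1$. Assume also that $f\ge0$ vanishes outside $B$ and that $\int f^pw=1$. Constants $C$ have the dependence stated in the theorem.

We use the weak reverse Hölder inequality [HPR, Theorem 1.1]. It gives dimensional constants $\tau,c_n$ such that, with $\varepsilon=1/(\tau A)$,
$$\langle\sigma^{1+\varepsilon}\rangle_D^{1/(1+\varepsilon)}\le c_n\langle\sigma\rangle_{2D}\quad\text{for all balls }D.$$
It will affect only the factor $\Gamma$, not the exponent $q$.

Put $r_0=1+(r-1)/(1+\varepsilon)$, so that $w^{1-r_0'}=\sigma^{1+\varepsilon}$. Since $p-r_0\ge\max\{p-r,(p-1)/(1+\tau A)\}$, we have $p/(p-r_0)\le(1+\tau)\Gamma$.

*Step 1: balls on which $f$ has a large mean.* Let $D=B(x,\rho)$ with $x\in B$, $\rho\le4$ and $\langle f\rangle_D>\lambda$. Then $\langle f\chi_{\{f>\lambda/2\}}\rangle_D>\lambda/2$. Hölder's inequality with exponent $r_0$ and the reverse Hölder inequality give
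$$|D|\le(c_n\langle\sigma\rangle_{2D})^{r-1}J_\lambda(D),\qquad J_\lambda(E):=\int_{E\cap\{f>\lambda/2\}}(2f/\lambda)^{r_0}w.$$

We bound $\langle\sigma\rangle_{2D}$ in two ways. First, the $A_r$ condition on $5D$ gives
$$\langle\sigma\rangle_{2D}^{r-1}\le C^rK|D|/w(5D).$$
Second, Proposition 6 and the $A_r$ condition on $B(x,8)\supset B$ give
$$\langle\sigma\rangle_{2D}^{r-1}\le\big(C\rho^{-b}\langle\sigma\rangle_{B(x,8)}\big)^{r-1}\le C^rK\rho^{n-d}.$$
Consequently, for a suitable $C_2\ge1$,
$$\max\{w(5D),\rho^d\}\le C_2^rK\,J_\lambda(D). \tag{9}$$

If $r=1$, take $r_0=1$. Then (9) holds with $d=n$, by the inequality $|D|\operatorname{ess\,inf}_Dw\le J_\lambda(D)$ and the $A_1$ condition on $5D$ and on $B(x,8)$. The rest of the proof is the same.

Define the nonincreasing function $V(\lambda)=C_2^rKJ_\lambda(B)$, and let $g(x)=\sup_{\rho\le4}\langle f\rangle_{B(x,\rho)}$. By (9) and the Vitali covering lemma,
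$$\mu_B\{g>\lambda\}\le V(\lambda).$$
Also by (9), every ball $D$ as above has radius $\rho\le V(\lambda)^{1/d}$. From the definition of $V$ and Fubini's theorem,
$$\lambda^pV(\lambda)\le2^pC_2^rK,\qquad p\int_0^\infty\lambda^{p-1}V(\lambda)\,d\lambda=2^pC_2^rK\frac p{p-r_0}. \tag{10}$$
When $t=\infty$, only the first of these is needed.

*Step 2: a pointwise bound.* Put $\gamma=\alpha/d=1/p-1/q$. For $|z|<2$ we have $|z|^{\alpha-n}\le2^{n+1}\int_{|z|}^4\rho^{\alpha-n-1}d\rho$. Hence, for $x\in B$,
$$\begin{aligned}I_\alpha f(x)&\le C\int_0^4\rho^{\alpha-1}\langle f\rangle_{B(x,\rho)}\,d\rho\\&=C\int_0^{g(x)}\int_0^4\rho^{\alpha-1}\mathbf 1_{\{\langle f\rangle_{B(x,\rho)}>\lambda\}}\,d\rho\,d\lambda\le\frac C\alpha\int_0^{g(x)}V(\lambda)^\gamma\,d\lambda.\end{aligned}$$

*Step 3: rearrangement.* Let $h(s)=|\{\lambda>0:V(\lambda)>s\}|$. Then $g^*\le h$, where rearrangements are taken with respect to $\mu_B$. By Step 2 and Fubini's theorem,
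$$(I_\alpha f)^*(s)\le\frac C\alpha\int_{\{V>s\}}V^\gamma\,d\lambda=\frac C\alpha\Big(s^\gamma h(s)+\gamma\int_s^\infty z^\gamma h(z)\frac{dz}z\Big).$$
With $\eta(s)=s^{1/p}h(s)$, this reads
$$s^{1/q}(I_\alpha f)^*(s)\le\frac C\alpha\Big(\eta(s)+\gamma\int_1^\infty z^{-1/q}\eta(sz)\frac{dz}z\Big).$$
Since $1+\gamma q=q/p$, Minkowski's inequality gives
$$\|I_\alpha f\|_{L^{q,t}(\mu_B)}\le C\frac q{\alpha p}\|\eta\|_{L^t(ds/s)}.$$

The first bound in (10) gives $\|\eta\|_\infty\le CK^{1/p}$. Since $\int_0^\infty h^p\,ds=p\int_0^\infty\lambda^{p-1}V\,d\lambda$, the second gives $\|\eta\|_{L^p(ds/s)}\le CK^{1/p}\Gamma^{1/p}$. Hence $\|\eta\|_{L^t(ds/s)}\le CK^{1/p}\Gamma^{1/t}$ for $p\le t\le\infty$. This proves (2). ∎

**Remark 8 (cubes).** Suppose that balls are replaced by axis-parallel cubes, both in (2) and in the definitions of $M$, $K$ and $A$. Then (2) holds with $\theta=1/A$ and $C=C(n)$.

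To see this, let $Q_R=(-R,R)^n$ and $S(R)=\sigma(Q_R)$. Integrating $M(\sigma\chi_{Q_R})(x)\ge\langle\sigma\rangle_{Q_{|x|_\infty}}$ over $Q_R$ gives (5). The first inequality of (5) is condition (ii) of Lemma 7 for $Y=1$ and $\mathbb P(X<s)=s^\beta$. Conditions (i) and (iii) hold with $C_0=1$. The proof above then applies with $\ell^\infty$ balls, which [HPR, Theorem 1.1] also covers.

## 5. Weak implies strong for higher derivatives

We use the standard representation formula ([BH]; see [C, Theorem 2.9]). For $1\le j<n$,
$$|u-P_B^{j-1}u|\le C(n,j)\,I_j(|\nabla^ju|\chi_B)\quad\text{a.e. on }B. \tag{11}$$
For a measure $\nu$, let $M_m\nu(x)=\sup_{D\ni x}\rho(D)^{m-n}\nu(D)$, where $D$ ranges over balls and $\rho(D)$ is the radius. Constants in this section depend only on $n$ and $m$.

**Lemma 9.** Let $1\le m<n$. For every finite absolutely continuous measure $\nu$ on $B$ and every $u\in C^\infty(\overline B)$,
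$$\int_B|u-P_B^{m-1}u|\,d\nu\le C\int_B|\nabla^mu|\,M_m\nu\,dx.$$

*Proof.* It suffices to prove this with $P_B^{m-1}u$ replaced by some polynomial $\pi$ of degree less than $m$ that does not depend on $\nu$. Indeed, taking $\nu$ to be Lebesgue measure on $B$ then gives
$$\sup_B|P_B^{m-1}u-\pi|\le C\langle|u-\pi|\rangle_B\le CR^{m-n}\int_B|\nabla^mu|,$$
and $R^{m-n}\nu(B)\le M_m\nu$ on $B$ for every $\nu$.

*The case $m=1$.* This is the known boxing argument (cf. [MZ, FPW, MPW]). Let $\pi$ be a Lebesgue median of $u$ on $B$. Fix $\lambda>\pi$ and put $E=\{x\in B:u(x)>\lambda\}$.

By continuity, each $x\in E$ is the centre of a ball $D_x$ of radius $\rho_x\le2R$ such that $|E\cap D_x|=\frac12|B\cap D_x|$. The convex set $B\cap D_x$ has inradius and diameter comparable to $\rho_x$. So the relative isoperimetric inequality gives
$$\rho_x^{n-1}\le C\,\mathcal H^{n-1}(\{u=\lambda\}\cap B\cap D_x).$$
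Choose disjoint balls $D_i$ from this family with $E\subset\bigcup5D_i$. Then
$$\nu(E)\le\sum_i\nu(5D_i)\le C\sum_i\rho(D_i)^{n-1}\inf_{D_i}M_1\nu\le C\int_{\{u=\lambda\}\cap B}M_1\nu\,d\mathcal H^{n-1}.$$
The same bound holds for $\{u<\lambda\}$ when $\lambda<\pi$. Integrating in $\lambda$ and using the coarea formula proves this case.

*The case $m\ge2$.* Let $\pi_0=\sum_{|\xi|=m-1}\langle\partial^\xi u\rangle_B\,x^\xi/\xi!$ and $\pi=\pi_0+P_B^{m-2}(u-\pi_0)$. Apply (11) to $u-\pi_0$ with $j=m-1$, then Fubini's theorem, then the first-order case:
$$\int_B|u-\pi|\,d\nu\le C\sum_{|\xi|=m-1}\int_B|\partial^\xi u-\langle\partial^\xi u\rangle_B|\,I_{m-1}\nu\,dx\le C\int_B|\nabla^mu|\,M_1(I_{m-1}\nu)\,dx.$$

It remains to show that $M_1(I_{m-1}\nu)\le CM_m\nu$. Let $D\ni x$ be a ball of radius $\rho$. If $j\ge0$ is the least integer with $z\in2^jD$, then $\int_D|y-z|^{m-1-n}dy\le C\rho^n(2^j\rho)^{m-1-n}$. Hence
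$$\rho^{1-n}\int_DI_{m-1}\nu\le C\sum_{j\ge0}2^{-j}(2^j\rho)^{m-n}\nu(2^jD)\le CM_m\nu(x).\qquad∎$$

*Proof of Theorem 2.* Write $\|g\|_*=\|gv^{-1/p}\|_{L^{p'}(B)}$. For a measurable set $E$ and $f\ge0$, the hypothesis gives
$$\int_Bf\,I_m(\chi_E\mu)\,dx=\int_EI_m(f\chi_B)\,d\mu\le q'N\mu(E)^{1/q'}\|f\|_{L^p(B,v)}.$$
Therefore
$$\|I_m(\chi_E\mu)\|_*\le q'N\mu(E)^{1/q'}. \tag{12}$$

Let $0\le\phi\in L^{q',p'}(\mu)$. Fix a dyadic grid $\mathcal D$. Let $M_\mu^{\mathcal D}$ be its maximal operator with respect to $\mu$, and put $E_j=\{M_\mu^{\mathcal D}\phi>2^j\}$ for $j\in\mathbb Z$.

If the $\mu$-mean of $\phi$ on $Q\in\mathcal D$ lies in $(2^j,2^{j+1}]$, then $Q\subset E_j$. So for $x\in Q$,
$$\ell(Q)^{m-n}\int_Q\phi\,d\mu\le2^{j+1}\ell(Q)^{m-n}\mu(Q\cap E_j)\le C2^jI_m(\chi_{E_j}\mu)(x).$$
Thus the dyadic version $M_m^{\mathcal D}$ of $M_m$ satisfies $M_m^{\mathcal D}(\phi\mu)\le C\sup_j2^jI_m(\chi_{E_j}\mu)$. Bound the supremum by the $\ell^{p'}$ norm and use (12):
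$$\begin{aligned}\|M_m^{\mathcal D}(\phi\mu)\|_*&\le Cq'N\big\|\big(2^j\mu(E_j)^{1/q'}\big)_j\big\|_{\ell^{p'}}\\&\le Cq'N\|M_\mu^{\mathcal D}\phi\|_{L^{q',p'}(\mu)}\le Cqq'N\|\phi\|_{L^{q',p'}(\mu)}.\end{aligned}$$
The last step uses $(M_\mu^{\mathcal D}\phi)^*(s)\le s^{-1}\int_0^s\phi^*$ and Hardy's inequality.

Every ball lies in a cube of comparable size from one of $3^n$ fixed dyadic grids. So the same bound holds for $M_m(\phi\mu)$. By Lemma 9 and Hölder's inequality,
$$\int_B|u-P_B^{m-1}u|\,\phi\,d\mu\le Cqq'N\|\nabla^mu\|_{L^p(B,v)}\|\phi\|_{L^{q',p'}(\mu)}.$$

Put $g=u-P_B^{m-1}u$. The function $s^{p/q-1}g^*(s)^{p-1}$ is nonincreasing, and $\mu$ is finite and nonatomic. So we can choose $\phi$ with this rearrangement and with $\int|g|\phi\,d\mu=\int g^*\phi^*\,ds$. The left side is then $\|g\|_{L^{q,p}}^p$, while $\|\phi\|_{L^{q',p'}}=\|g\|_{L^{q,p}}^{p-1}$. The theorem follows. ∎

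*Proof of the inequality in Corollary 3.* Apply Theorem 2 with $\mu=\mu_B$ and $v=w/w(B)$, taking $N$ from (2) with $t=\infty$. Since $d\le np$, we have $1/q'=1/p'+m/d\ge m/n$. So $q'\le n/m$, and the stated constant follows. ∎

## 6. Sharpness and the endpoint question

In this section $B=B(0,1)$. For $w=w_\theta$ we have $\mu_B(B(0,\rho))=\rho^d$ when $\rho\le1$.

*Proof of Theorem 1(b).* Let $f_\delta=(|x|+\delta)^{-d/p}\chi_B$ with $\delta$ small. Then $\|f_\delta\|_{L^p(\mu_B)}\approx(\log\frac1\delta)^{1/p}$. Integrating only over $B(0,|x|)$ gives
$$I_\alpha f_\delta\ge c\,g_\delta,\qquad g_\delta:=|x|^{-d/q}\chi_{\{\delta<|x|<1\}}.$$
We have $g_\delta^*(s)=(s+\delta^d)^{-1/q}$ for $s<1-\delta^d$. Hence
$$\|g_\delta\|_{L^{q,t}}\gtrsim\Big(\log\frac1\delta\Big)^{1/t},\qquad\|g_\delta\|_{L^{\tilde q,\infty}}\gtrsim\delta^{d/\tilde q-d/q}.$$
Letting $\delta\to0$ excludes both $t<p$ and $\tilde q>q$. ∎

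*Proof of Theorem 1(c).* Let $r=p$ and $f=\sigma_\theta\chi_B$, with $\theta$ small. Then $\|f\|_{L^p(\mu_B)}\approx\theta^{-1/p}$. For $x\in B$,
$$I_\alpha f(x)\ge(2|x|)^{\alpha-n}\sigma_\theta(B(0,|x|))\ge c\,\theta^{-1}|x|^{-d/q+n\theta/p}.$$
So $s^{1/q}(I_\alpha f)^*(s)\ge c\,\theta^{-1}s^{n\theta/(pd)}$ on $(0,1)$, and $\|I_\alpha f\|_{L^{q,t}(\mu_B)}\ge c\,\theta^{-1-1/t}$. The operator norm is therefore at least $c\,\theta^{-1/p'-1/t}$. By Lemma 5, this is comparable to $K^{1/p}A^{1/t}$. ∎

*Optimality in Corollary 3.* Take $w=w_\theta$, or $w=1$ if $r=1$, and let $u_\delta=(|x|^2+\delta^2)^{-d/(2q)}$. On $B$ we have $|\nabla^mu_\delta|\le Cf_\delta$ and $u_\delta\ge cg_\delta$. Since $d/q<n$, the polynomials $P_B^{m-1}u_\delta$ are uniformly bounded on $B$. As above, neither $q$ nor the Lorentz index $p$ can be improved.

For the power $1/p$, we use the weights $w=|x|^{\delta-n}$, as in [C]. By Lemma 5, $[w]_{A_r}\le[w]_{A_1}\le C/\delta$. Fix a smooth $\psi$ supported in $\{1/2<|x|<1\}$ with the same moments of order less than $m$ as $\chi_B$. Put $u=1-\psi$, so that $P_B^{m-1}u=0$. Then
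$$\|u\|_{L^1(\mu_B)}\ge2^{-\delta},\qquad\|\nabla^mu\|_{L^p(\mu_B)}\le C\delta^{1/p}.$$
So the power $1/p$ cannot be lowered, even with the $L^1(\mu_B)$ norm on the left. ∎

*Proof of Proposition 4.* On a ball $B(x,\rho)$ with $|x|\ge2\rho$, the weight $w$ is comparable to a constant. Every other ball lies in a comparable ball centred at $0$. The weight is radially increasing, and
$$\log(e+1/|x|)\le\log(e+1/\rho)\,\big(1+\log(\rho/|x|)\big)\quad\text{for }|x|<\rho.$$
It follows that $w\in A_s$ whenever $a(s'-1)<n$. If $a(s'-1)\ge n$, then $w^{1-s'}$ is not locally integrable. Hence $\ell_w=1+a/n\in(1,p)$, and $q=p_w^*$ satisfies $1/p-1/q=1/(n+a)$.

Let $u(x)=\psi(x/\delta)$, where $\psi\not\equiv0$ is smooth, has mean zero, and is supported in $\{1/2<|x|<1\}$. Put $W=\delta^{n+a}/\log(1/\delta)$. The inequality $\|u-\langle u\rangle_B\|_{L^q(\mu_B)}\le C\|\nabla u\|_{L^p(\mu_B)}$ would give $W^{1/q}\le C\delta^{-1}W^{1/p}$. This means $\delta^{n+a}\le CW$, which is false as $\delta\to0$. ∎

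By contrast, Corollary 3 shows that the endpoint inequality does hold for $|x|^a$, which has the same $\ell_w$.

**Remark 10.** No version of the open property can give Theorem 1. That method only reaches $d>n\ell_w$ when $w\notin A_1$, whereas Theorem 1 can give $d<n\ell_w$.

For example, let $n\ge4$, $0<c<1$ and $\sigma=|x_1|^{-c}$. Then $n\ell_w=d(1-c)$. The mean of $\sigma$ on any unit ball is at most $n/(1-c)$. If the centre is within distance $2$ of $\{x_1=0\}$, then $\sigma\ge1/3$ on the ball. Otherwise $\sigma$ varies on it by a factor of at most $3$. By scaling,
$$A\le[\sigma]_{A_1}\le\frac{3n}{1-c}.$$
Since $3n<2^n$, Lemma 5(2) gives $\Phi^{-1}(A)>1-c$ for $c$ close to $1$. Hence $d(\Phi^{-1}(A))<n\ell_w$.
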